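\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cc}{\mathfrak c}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\Unif}{\mathrm{Unif}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\head}[1]{\bigskip\bigskip\noindent{\bf #1}\par\nobreak\medskip}
\newcommand{\stm}[1]{\par\bigskip\noindent{\bf #1}\ }
\newcommand{\pf}{\par\medskip\noindent{\sc Proof}}
\newcommand{\eop}{\hfill$\Box$\par\medskip}
\begin{document}

\begin{center}
{\large\bf THE EXACT STRENGTH OF A CRITERION FOR\\
NON-STANDARD UNISERIAL MODULES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip\noindent
{\bf Abstract:} {\small Eklof and Shelah proved that a criterion for a
valuation domain of cardinality $\aleph_1$ to have non-standard uniserial
modules, derived from a conjecture of Osofsky, is independent of ZFC + GCH.
We show that it is equivalent to the statement that either CH fails or the
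weak diamond holds on every stationary subset of $\omega_1$. We also treat
$\aleph_1$-generated uniserials over domains of arbitrary cardinality. In
particular, the criterion is a theorem of ZFC for all domains of cardinality
less than $2^{\aleph_0}$.}

\medskip\noindent
{\small {\it Mathematics Subject Classification}. Primary 13L05, 03E35, 13C05;
Secondary 03E05, 13F30.}

\head{Introduction.}

A uniserial module over a valuation domain is non-standard if it is not a
subquotient of the field of fractions. Shelah [Sh1] found the first examples.
Others were obtained from the diamond principle by Fuchs and Salce [FS] and by
Bazzoni and Salce [BS], and from the weak diamond by Franzen and G\"obel [FrG].
Osofsky [O1, O2] gave direct constructions in ZFC and proposed a description
of the domains over which such modules exist.

Eklof and Shelah [ES1] expressed her proposal by means of an invariant
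$\Gamma_R(J/A)$, a subset of $\omega_1$ modulo the cub filter, which records
where certain quotients of $R$ are incomplete. They arrived at the following
conjecture.
\begin{itemize}
\item[(\$)] {\it If $|R|=\aleph_1$, then there is a non-standard uniserial
$R$-module of type $J/A$ exactly when $\Gamma_R(J/A)\ne0$.}
\end{itemize}
They proved that (\$) holds if the weak diamond $\Phi(S)$ holds for all
stationary $S$, and that it fails under CH together with a forcing axiom
Ax($S$). Combined with the sequel [ES2], their work also shows that (\$) holds
when CH fails, and that $\Gamma_R(J/A)=1$ is sufficient in ZFC when
$|R|=\aleph_1$. For larger rings they gave a domain of cardinality
$2^{\aleph_1}$ with $\Gamma_R(Q/R)=1$ over which all uniserials of type $Q/R$
are standard.

Our principal result closes the gap between the weak diamond and the forcing
axiom. Write $\cc=2^{\aleph_0}$. For every stationary $S$, the failure of
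$\Phi(S)$ is {\it equivalent} to the existence of a valuation domain of
cardinality $\cc$ with $\Gamma_R(Q/R)=\tilde S$ which has no non-standard
uniserial module of any type. Consequently
\begin{quote}
{\it {\rm(\$)} is true if and only if CH fails or $\Phi(S)$ holds for every
stationary $S\subseteq\omega_1$.}
\end{quote}

This is one case of a theorem in which the size of the ring is unrestricted
(Theorem 5). At the lower end we find, in ZFC, that a valuation domain of
cardinality $<\cc$ has a non-standard uniserial if and only if its quotient
field has a submodule which is not countably generated. At the upper end it is
natural to ask whether $\Gamma_R(J/A)=1$ is sufficient for all rings of
cardinality $<2^{\aleph_1}$. We prove that it is for rings of cardinality less
than $\min(2^{\aleph_1},\cc^{+\omega_1})$, and we show by forcing that the
second term cannot be dropped.

As in [ES1], the invariant is considered only for types with at most
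$\aleph_1$ generators. Several arguments below develop ideas from [ES1], [ES2]
and [DSh], and we say so where they occur. The main new ingredient is a way of
building a valuation domain from an arbitrary counterexample to the weak
diamond.

\head{Preliminaries.}

We use the terminology of [ES1]. Thus $R$ is a valuation domain with maximal
ideal $P$, group of units $R^*$ and quotient field $Q\neq R$. A uniserial
module is {\it standard} if it is isomorphic to $J/A$ for some submodules
$A\subseteq J$ of $Q$. A uniserial module $U$ has {\it type} $J/A$ if
$J/A\cong D(a)/{\rm Ann}(a)$, where $0\ne a\in U$ and $D(a)$ is the union of
the $r^{-1}R$ such that $r$ divides $a$. If $U$ is torsion-free or $J$ is
countably generated, then $U$ is standard.

Otherwise we assume that $A\subseteq R\subseteq J$ and that
$J=\bigcup_{\nu<\omega_1}r_\nu^{-1}R$ is a strictly increasing union, with
$r_\nu\in P$. Put $I_\nu=r_\nu A$. We quote the following from [BS] and [ES1].
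The uniserials of type $J/A$ are, up to isomorphism, the modules determined by
families of units $e^\tau_\sigma$ $(\sigma<\tau<\omega_1)$ with
\[
e^\delta_\tau e^\tau_\sigma\equiv e^\delta_\sigma \pmod{I_\sigma}
\qquad(\sigma<\tau<\delta). \tag{\dag}
\]
Such a module is standard if and only if there are units $c_\sigma$ with
\[
c_\tau\equiv e^\tau_\sigma c_\sigma\pmod{I_\sigma}\qquad(\sigma<\tau).
\tag{\dag\dag}
\]

Let $\tilde S$ be the class of $S\subseteq\omega_1$ modulo the filter of closed
unbounded sets (cubs). Then $\Gamma_R(J/A)$ is the class of the set of limit
ordinals $\delta$ such that $R/\bigcap_{\nu<\delta}I_\nu$ is not complete in
the topology given by the $I_\nu$ $(\nu<\delta)$. It is $0$ if $J$ is countably
generated. It does not depend on the choice of the $r_\nu$, and if it is $0$,
then all uniserials of type $J/A$ are standard [ES1; Lemmas 2 and 5]. Stationary
sets will be assumed to consist of limit ordinals.

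\stm{Definition 1.} The type $J/A$ is {\it non-degenerate} if $J$ is as above
and the chain of the $I_\nu$ is not eventually constant. Its {\it width} is then
the infinite cardinal
\[
\lambda=\min_\nu\ \sup_{\mu>\nu}|I_\nu/I_\mu|\le|R|.
\]
The width is {\it attained} if for every $\nu$ there is $\mu>\nu$ with
$|I_\nu/I_\mu|\ge\lambda$.

\medskip
These notions do not depend on the $r_\nu$. Degenerate types have invariant
$0$, and the types of width $\aleph_0$ are the essentially countable ones of
[ES2]. If the width is attained, we can pass to a subsequence for which
$|I_\nu/I_\mu|=\lambda$ whenever $\nu<\mu$. If it is not, then $\lambda$ is the
supremum of a non-decreasing $\omega_1$-sequence of smaller cardinals, so it is
singular of cofinality $\omega_1$. In that case, for any $\theta<\lambda$, we
can arrange that $\theta\le|I_\nu/I_\mu|<\lambda$ whenever $\nu<\mu$.

It will be useful to isolate the groups involved. Let $H$ be an abelian group
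with a descending chain of subgroups $H_\nu$ $(\nu<\omega_1)$, where $H_0=H$.
Put $G_\nu=H/H_\nu$, and for limit $\delta$ put
$\hat G_\delta=\varprojlim_{\sigma<\delta}G_\sigma$. We suppress the projections
between these groups. A {\it cocycle} is a family $e^\tau_\sigma\in G_\sigma$
with $e^\delta_\tau e^\tau_\sigma=e^\delta_\sigma$ in $G_\sigma$. A {\it branch}
of it is a family $c_\sigma\in G_\sigma$ with $c_\tau=e^\tau_\sigma c_\sigma$ in
$G_\sigma$.

We construct cocycles by induction on the upper index. At successors we put
$e^{\tau+1}_\tau=1$ and $e^{\tau+1}_\sigma=e^\tau_\sigma$ for $\sigma<\tau$. At
a limit $\delta$, call a sequence $\langle e_\sigma:\sigma<\delta\rangle$
{\it admissible} if $e_\tau e^\tau_\sigma=e_\sigma$ in $G_\sigma$ for all
$\sigma<\tau<\delta$. These are the possible choices for
$\langle e^\delta_\sigma:\sigma<\delta\rangle$. They exist, by successive
lifting along a ladder on $\delta$, and they form a coset of $\hat G_\delta$.

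To the type $J/A$ we attach the groups $H_\nu=1+I_\nu$. Note that
$|H_\nu/H_\mu|=|I_\nu/I_\mu|$. A cocycle gives a family as in (\dag) consisting
of elements of $H$. If the $c_\sigma$ satisfy (\dag\dag) for this family, then
the $c_\sigma c_0^{-1}$ lie in $H$ and form a branch. Hence {\it if all
uniserials of type $J/A$ are standard, then every cocycle has a branch}.

\head{The conjecture.}

Recall that $\Phi(S)$ says that for any functions $\Psi_\delta:{}^\delta2\to2$
$(\delta\in S)$ there is $g:S\to2$ such that, for every $f:\omega_1\to2$, the
set $\{\delta\in S:\Psi_\delta(f\rest\delta)=g(\delta)\}$ is stationary. We need
a form of its negation with larger alphabets. It is a variant of the principles
studied in [Sh2; Appendix, \S1].

\stm{Definition 2.} Let $\bar\lambda=\langle\lambda_\nu:\nu<\omega_1\rangle$ be
a non-decreasing sequence of infinite cardinals with
$\lambda_\nu^{\aleph_0}=\lambda_\nu$, and let
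$T_\delta=\prod_{\nu<\delta}\lambda_\nu$ (the set of sequences). The principle
$\Unif(S,\bar\lambda)$ says that there are functions
$F_\delta:T_\delta\to T_\delta$ $(\delta\in S)$ such that for every
$g\in\prod_{\delta\in S}T_\delta$ there is $f\in T_{\omega_1}$ with
\[
F_\delta(f\rest\delta)=g(\delta)\quad\mbox{for all }\delta\in S.
\]
We then say that $f$ {\it realizes} $g$. If $\bar\lambda$ is constant with value
$\lambda$, we write $\Unif(S,\lambda)$, and regard $F_\delta$ and $g$ as taking
values in $\lambda$.

\medskip
The next lemma consists of standard coding arguments; that of (iii) is due to
Devlin and Shelah [DSh].

\stm{LEMMA 3.} {\it Let $\lambda=\lambda^{\aleph_0}$ be infinite.

{\rm(i)} $\Unif(S,\lambda)$ is unchanged if the displayed equation is required
only for $\delta\in S\cap C$, where $C$ is a cub which may depend on $g$.

{\rm(ii)} $\Unif(S,\cc)$ holds if and only if $\Phi(S)$ fails.

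{\rm(iii)} $\Unif(\lim(\omega_1),\lambda)$ holds if and only if
$\lambda^{\aleph_1}=\lambda$.}

\pf. (i) Suppose the $F_\delta$ have the weaker property. Given $g$, $f$ and
$C$, let $\nu'$ be the least member of $C$ above $\nu$, and let $f'(\nu)$ code
the pair $(f(\nu),g\rest(\nu'+1))$. Define $F'_\delta$ so that it returns
$g(\delta)$ if that value is recorded in some entry of $f'\rest\delta$, and
returns $F_\delta(f\rest\delta)$ otherwise. In the second case $\nu'<\delta$ for
all $\nu<\delta$, so $\delta\in C$. Thus $f'$ realizes $g$.

(ii) If the $\Psi_\delta$ witness the failure of $\Phi(S)$, then every
$g:S\to2$ agrees on a cub with some $\delta\mapsto\Psi_\delta(f\rest\delta)$.
Applying $\Psi_\delta$ in each of $\omega$ coordinates gives the weaker property
in (i), with alphabet and values in ${}^\omega2$. Conversely, a function
$\omega_1\to{}^\omega2$ can be coded by a function $\omega_1\to2$ in such a way
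that the restrictions to $\delta$ determine each other whenever
$\omega\delta=\delta$. The first bit of $F_\delta$ then gives a counterexample
to $\Phi(S)$.

(iii) If $\lambda^{\aleph_1}=\lambda$, let $f(0)$ code $g$. Conversely, given
$g_0$, choose $f_n$ realizing $g_n$, and let $g_{n+1}(\delta)$ code
$f_n\rest(\delta+\omega)$. For limit $\delta$, the sequence
$\langle f_n\rest\delta:n<\omega\rangle$ determines
$\langle f_n\rest(\delta+\omega):n<\omega\rangle$. By induction,
$\langle f_n\rest\omega:n<\omega\rangle$ determines $f_0$, and hence $g_0$. So
$\lambda^{\aleph_1}\le\lambda^{\aleph_0}=\lambda$. \eop

We can now state the main theorems. They are proved in the next three sections.

\stm{THEOREM 4.} {\it Suppose that $J/A$ is non-degenerate of width $\lambda$,
and that all uniserials of type $J/A$ are standard. Then
$\lambda^{\aleph_0}=\lambda$. If the width is not attained, then
$\theta^{\aleph_0}<\lambda$ for all $\theta<\lambda$.}

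\stm{THEOREM 5.} {\it For a stationary set $S$ and an infinite cardinal
$\lambda$, the following are equivalent.

{\rm(a)} Some valuation domain $R$ has a type $J/A$ of attained width $\lambda$
such that $\Gamma_R(J/A)\ge\tilde S$ and all uniserials of type $J/A$ are
standard.

{\rm(b)} $\lambda^{\aleph_0}=\lambda$ and $\Unif(S,\lambda)$ holds.

{\rm(c)} Every field of cardinality $\le\lambda$ is the residue field of a
valuation domain $R$ of cardinality $\lambda$ such that $Q/R$ has attained width
$\lambda$, $\Gamma_R(Q/R)=\tilde S$, and all uniserials of type $Q/R$ are
standard.

\noindent
When $\lambda=\cc$, the domain in {\rm(c)} can be chosen to have no
non-standard uniserial module at all.}

\stm{COROLLARY 6.} {\it Let $|R|<\cc$. Then there is a non-standard uniserial of
every non-degenerate type. The domain $R$ has a non-standard uniserial if and
only if some submodule of $Q$ is not countably generated.}

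\pf. The first assertion follows from Theorem 4, as
$\lambda\le|R|<\cc\le\lambda^{\aleph_0}$. A submodule of $Q$ which is not
countably generated contains a strictly increasing $\omega_1$-chain of cyclic
submodules. After multiplication by a scalar, their union $J$ gives a
non-degenerate type $J/R$. The converse was noted in the Preliminaries. \eop

\stm{COROLLARY 7.} {\it {\rm(i)} If $\Phi(S)$ holds, $|R|\le\cc$ and
$\Gamma_R(J/A)\ge\tilde S$, then there is a non-standard uniserial of type $J/A$.

{\rm(ii)} If $S$ is stationary and $\Phi(S)$ fails, there is a valuation domain
$R$ of cardinality $\cc$, with any prescribed residue field of cardinality
$\le\cc$, such that $\Gamma_R(Q/R)=\tilde S$ and every uniserial $R$-module is
standard.

{\rm(iii)} The conjecture {\rm(\$)} is equivalent to: CH fails, or $\Phi(S)$
holds for every stationary $S$.}

\pf. In (i), suppose all uniserials of type $J/A$ are standard. By Theorem 4 the
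width is $\cc$ and is attained, so Theorem 5 and Lemma 3(ii) show that $\Phi(S)$
fails. The same two results give (ii). If CH fails, (\$) holds by Corollary 6,
since degenerate types have invariant $0$ and a type with invariant $0$ has only
standard uniserials. Under CH, (iii) follows from (i) and (ii). \eop

\head{Non-standard uniserials in ZFC.}

Theorem 4 rests on two constructions of cocycles without branches. The first is
the special Aronszajn tree argument of [ES2; Theorem 7]. That theorem is stated
for $|R|=\aleph_1$ and $A=R$, so we include a proof of the form we need.

\stm{LEMMA 8.} {\it If every $G_\nu$ is countable and every $H_\nu/H_{\nu+1}$ is
infinite, then some cocycle has no branch.}

\pf. A cocycle defines a tree whose $\nu$th level is $G_\nu$, in which
$x\in G_\tau$ lies above $x(e^\tau_\sigma)^{-1}\in G_\sigma$. The group $H$ acts
on the tree by multiplication. Along with the cocycle we define a strictly
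increasing real-valued function $s$ on the tree; its existence excludes a
branch. We start with $s=0$ on $G_0$, and maintain the following for
$\sigma<\tau$.
\begin{itemize}
\item[($\star$)] For $x\in G_\sigma$, finite $E\subseteq H$ and $\epsilon>0$,
there is $y\in G_\tau$ above $x$ with $s(ay)<s(ax)+\epsilon$ for all $a\in E$.
\end{itemize}
Only the image of $E$ in $G_\tau$ matters, and we may take $\epsilon$ rational.
So each level has countably many requirements.

At level $\tau+1$ it suffices to meet the requirements with $\sigma=\tau$. Treat
them one at a time. Since $x$ has infinitely many immediate successors, we can
choose one, $y$, such that $s$ is not yet defined anywhere on $Ey$. Put
$s(ay)=s(ax)+\epsilon/2$ for $a\in E$. At the end, give each remaining node any
value larger than that of its predecessor.

Let $\delta$ be a limit ordinal with ladder $\langle\delta_n\rangle$. List the
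requirements $(\sigma,x,E,\epsilon)$ for level $\delta$ so that the $n$th has
$\sigma<\delta_n$, allowing repetitions. Let $\{a_n:n<\omega\}\subseteq H$ map
onto $G_\delta$. We choose a chain of nodes $y_n\in G_{\delta_n}$, beginning
with any $y_0$ and with $E_{-1}=\emptyset$, $\epsilon_{-1}=1$. Given $y_n$ and
the $n$th requirement, use ($\star$) to find $x'\in G_{\delta_n}$ above $x$ with
$s(ax')<s(ax)+\epsilon/2$ for $a\in E$. Choose $h_n\in H$ with $h_ny_n=x'$, and
put
\[
E_n=E_{n-1}\cup Eh_n\cup\{a_n\},\qquad
\epsilon_n=\min(\epsilon_{n-1}/2,\ \epsilon/4).
\]
Choose $y_{n+1}$ above $y_n$ with $s(ay_{n+1})<s(ay_n)+\epsilon_n$ for
$a\in E_n$.

The inverses of the nodes in and below this chain form an admissible sequence,
which we use at $\delta$. Then $a\in G_\delta$ lies above every $ay_n$. Put
$s(a)=\sup_n s(ay_n)$, which is finite. The image of $h_n$ in $G_\delta$ meets
the $n$th requirement, because $\sum_{m\ge n}\epsilon_m\le\epsilon/2$. \eop

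The second construction extends the counting argument of [ES1; Theorem 8], which
uses a filtration of the whole ring by countable subrings. We replace this by an
equivariant retraction onto a subgroup of suitable size.

\stm{LEMMA 9.} {\it Suppose that $\theta$ is uncountable, and that
$|H_\nu/H_{\nu+1}|\ge\theta$ and $|G_\nu|<\theta^{\aleph_0}$ for all $\nu$. Then
some cocycle has no branch.}

\pf. Let $\mu$ be the least cardinal with $\mu^{\aleph_0}=\theta^{\aleph_0}$.
Then $\mu\le\theta<\mu^{\aleph_0}$. Either $\mu=2$, or else $\mu>\cc$,
$\chi^{\aleph_0}<\mu$ for all $\chi<\mu$, and consequently $\mu$ has cofinality
$\omega$. Let $\kappa=\aleph_1$ in the first case and $\kappa=\mu$ in the second.

Choose a subgroup $L\subseteq H$ of cardinality $\kappa$ such that, for each
$\nu$, the image of $L\cap H_\nu$ in $G_{\nu+1}$ has cardinality $\kappa$. Let
$L_\sigma$ be the image of $L$ in $G_\sigma$. A choice of coset representatives
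gives a function $p_\sigma:G_\sigma\to L_\sigma$ such that
$p_\sigma(lx)=l\,p_\sigma(x)$ for $l\in L_\sigma$. Our cocycle will have
$e^\tau_\sigma\in L_\sigma$, and admissible sequences are now taken in the groups
$L_\sigma$. Any branch $c$ in the groups $G_\sigma$ then satisfies
\[
e^\delta_\sigma=p_\sigma(c_\delta)\,p_\sigma(c_\sigma)^{-1}
\qquad(\sigma<\delta). \tag{9.1}
\]
Below, a subgroup of $L$ also stands for its image in $L_\sigma$.

\smallskip
{\it Case 1: $\mu=2$.} Write $L$ as the union of a continuous chain of countable
subgroups $N_\alpha$ $(\alpha<\omega_1)$. At a limit $\delta$, fix an admissible
sequence $e$ and a ladder $\langle\sigma_n\rangle$. Choose
$l_n\in L\cap H_{\sigma_n}$ whose image in $G_{\sigma_n+1}$ is not in $N_\delta$.
For $\eta\in{}^\omega2$ the product $u^\eta=\prod_n l_n^{\eta(n)}$ converges in
$\varprojlim_{\sigma<\delta}L_\sigma$. If $\eta$ and $\eta'$ first differ at $n$,
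then $u^\eta/u^{\eta'}$ has coordinate $l_n^{\pm1}$ at $\sigma_n+1$. So for each
$h\in G_\delta$ there is at most one $\eta$ such that
\[
u^\eta_\sigma e_\sigma\in p_\sigma(h)N_\delta\quad\mbox{for all }\sigma<\delta.
\]
Since $|G_\delta|<\cc$, some $\eta$ has this property for no $h$. Put
$e^\delta_\sigma=u^\eta_\sigma e_\sigma$.

If $c$ were a branch, there would be a limit $\delta$ with
$p_\sigma(c_\sigma)\in N_\delta$ for all $\sigma<\delta$. Then (9.1) would
contradict the choice of $\eta$, with $h=c_\delta$.

\smallskip
{\it Case 2: $\mu>2$.} Write $L=\bigcup_{n<\omega}N_n$, where the $N_n$ are
subgroups of cardinality $<\mu$. At a limit $\delta$, call an admissible
sequence $e$ {\it bad} if there are $h\in G_\delta$ and $n$ such that
$e_\sigma\in p_\sigma(h)N_n$ for cofinally many $\sigma<\delta$. An admissible
sequence is determined by its values on any ladder. Hence the number of bad
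sequences is at most
\[
|G_\delta|\cdot\sum_n(\aleph_0\cdot|N_n|)^{\aleph_0}
\le|G_\delta|\cdot\mu<\mu^{\aleph_0}.
\]
By the choice of $L$ there are $\mu^{\aleph_0}$ admissible sequences. We use one
which is not bad.

If $c$ were a branch, then for some $n$ we would have
$p_\sigma(c_\sigma)\in N_n$ for uncountably many $\sigma$. At a limit point
$\delta$ of these $\sigma$, (9.1) would show that the chosen sequence is bad.
\eop

\pf\ of Theorem 4. Every cocycle has a branch, for any choice of the $r_\nu$.
Suppose the width is attained, and arrange that $|I_\nu/I_\mu|=\lambda$ for
$\nu<\mu$. Lemma 8 shows that $\lambda$ is uncountable, and Lemma 9 with
$\theta=\lambda$ shows that $\lambda^{\aleph_0}=\lambda$.

Suppose the width is not attained. If $\aleph_1\le\theta<\lambda$, we can
arrange that $\theta\le|I_\nu/I_\mu|<\lambda$ for $\nu<\mu$. Lemma 9 then rules
out $\theta^{\aleph_0}\ge\lambda$. As $\lambda$ has cofinality $\omega_1$, it
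follows that $\lambda^{\aleph_0}=\lambda$. \eop

\head{Necessity of the uniformization principle.}

The proof of [ES1; Proposition 3] uses two essentially different ways of
extending a cocycle at a point of incompleteness. We need $\lambda$ ways, and the
ring structure provides them.

\stm{LEMMA 10.} {\it Suppose $|I_\nu/I_{\nu+1}|=\lambda\ge\aleph_0$ for all
$\nu$. There is a cub $C$ such that, if $\delta\in C$ and
$R/\bigcap_{\nu<\delta}I_\nu$ is not complete, then the image of $H$ in
$\hat G_\delta$ has index at least $\lambda$.}

\pf. Let $b_\nu=r_{\nu+1}/r_\nu$, so that $I_{\nu+1}=b_\nu I_\nu$. We claim that
for all $\delta$ in a cub there is $\sigma<\omega_1$ such that $b_\sigma$ divides
$b_\nu$ for cofinally many $\nu<\delta$. This is clear if some $b_\sigma$ divides
uncountably many $b_\nu$. Otherwise each $b_\nu$ is divisible by $b_\sigma$ for
all large $\sigma$, and then $\sigma=\delta$ works on a cub.

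Fix such a $\delta$ and put $b=b_\sigma$. Thus $I_{\nu+1}\subseteq bI_\nu$ for
cofinally many $\nu<\delta$. If $t\in A\setminus bA$, then
$btR\subseteq bA\subseteq A\subseteq b^{-1}tR$. So
$\lambda=|A/bA|\le|R/b^2R|=|R/bR|^2$, and therefore $|R/bR|\ge\lambda$.

Choose $\rho<\delta$ with $I_\rho\subseteq bR$. By incompleteness there is a
sequence $x=\langle x_\nu:\nu<\delta\rangle$ in $R$, with
$x_\mu-x_\nu\in I_\nu$ for $\nu<\mu$, which has no limit in $R$. Subtracting
$x_\rho$, we may assume that $x_\nu=0$ for $\nu\le\rho$, so that all $x_\nu$ lie
in $I_\rho$.

If $a\in R\setminus bR$, then $ax$ has no limit either. Indeed, a limit would
lie in $I_\rho\subseteq bR\subseteq aR$, so it would have the form $az$ with
$z\in R$. For cofinally many $\nu$ we would have
$a(z-x_{\nu+1})\in I_{\nu+1}\subseteq aI_\nu$, and hence $z-x_\nu\in I_\nu$. Then
$z$ would be a limit of $x$.

Now consider the elements $1+ax$ of $\hat G_\delta$, for $a\in R$. Suppose that
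$1+ax=u(1+a'x)$ with $u\in H$. The coordinate $\rho$ shows that $u-1\in bR$. The
sequence $(a-ua')x$ has the limit $u-1$, so $a-ua'\in bR$. Hence $a-a'\in bR$,
and the index is at least $|R/bR|$. \eop

\pf\ of Theorem 5, (a)$\Rightarrow$(b). By Theorem 4,
$\lambda^{\aleph_0}=\lambda$. Arrange that $|I_\nu/I_\mu|=\lambda$ for
$\nu<\mu$. By Lemma 10 there is a cub $C$ such that for each
$\delta\in S\cap C$ we can fix $u^{\delta,i}\in\hat G_\delta$ $(i<\lambda)$ in
distinct cosets of the image of $H$.

For $g:\omega_1\to\lambda$ define a cocycle as follows. At each limit $\delta$
choose an admissible sequence $\tilde e$ in a way that depends only on
$g\rest\delta$. Use $u^{\delta,g(\delta)}\tilde e$ if $\delta\in S\cap C$, and
$\tilde e$ otherwise. This cocycle has a branch $c$. For $\delta\in S\cap C$,
the value $g(\delta)$ is the unique $i$ such that
$\langle u^{\delta,i}_\sigma\tilde e_\sigma c_\sigma:\sigma<\delta\rangle$ lies
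in the image of $H$. So $g(\delta)$ is given by a function of $g\rest\delta$ and
$c\rest\delta$ which does not depend on $g$ or $c$. Let $f(\nu)<\lambda$ code the
pair $(g(\nu),c_\nu)$. Lemma 3(i) now gives $\Unif(S,\lambda)$. \eop

\head{A construction of valuation domains.}

The implication (c)$\Rightarrow$(a) of Theorem 5 is trivial. The implication
(b)$\Rightarrow$(c) and the final assertion are contained in the next theorem.
As in [ES1; Theorem 14], we use transcendence degree to keep one limit out of
the ring while adjoining many others. Here the limits to be adjoined are
dictated by the functions $F_\delta$.

\stm{THEOREM 11.} {\it Assume $\Unif(S,\bar\lambda)$, and let $K$ be a field
with $|K|\le\lambda_0$. There is a valuation domain $R$ of cardinality
$\sup_\nu\lambda_\nu$, with residue field $K$, such that
$\Gamma_R(Q/R)=\tilde S$ and every uniserial whose type has the form $Q/A$ is
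standard. If $\bar\lambda$ is constant with value $\lambda$, then $Q/R$ has
attained width $\lambda$. If that value is $\cc$, then $R$ can be chosen so that
every uniserial $R$-module is standard.}

\pf. Fix functions $F_\delta$ as in Definition 2. Note that
$|T_{\nu+1}|=\lambda_\nu$, and that $|T_\nu|^{\aleph_0}=|T_\nu|$ for $\nu>0$.

We will use the following observation. The inverse limit of a chain of valuation
domains under surjective homomorphisms is a valuation domain. Indeed, the maps
are local, so if $x_\sigma,y_\sigma\ne0$ and $\tau>\sigma$, then $x_\tau$ divides
$y_\tau$ if and only if $x_\sigma$ divides $y_\sigma$. The quotients are unique,
so they are compatible. In particular, two elements of the limit which share a
non-zero coordinate are associates.

\smallskip
{\it Step 1: the ambient rings.} We define an increasing chain of valuation
domains $W_\nu$, with quotient fields $E_\nu$ and compatible retractions
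$\pi_\sigma:W_\nu\to W_\sigma$ $(\sigma\le\nu)$. Let $W_0=K$.

Given $W_\nu$, let $\Lambda_\nu$ be an ordered abelian group which is free on a
set of positive elements indexed by $T_{\nu+1}$. If $\lambda_\nu=\cc$, take it
to be a subgroup of the reals. Let $E_{\nu+1}=E_\nu(X_s:s\in T_{\nu+1})$, where
the $X_s$ are indeterminates. Give this field the valuation which is trivial on
$E_\nu$ and sends the $X_s$ to the basis of $\Lambda_\nu$. Its residue field is
$E_\nu$. Let $W_{\nu+1}$ consist of the elements of non-negative value whose
residue is in $W_\nu$, and let $\pi_\nu$ be the residue map.

For limit $\delta$, let $W_\delta=\varprojlim_{\sigma<\delta}W_\sigma$. It
contains the earlier rings as eventually constant sequences. By induction,
$|W_\nu|\le|T_\nu|$ for $\nu>0$.

For $t\in T_\nu$ define $y_t\in W_\nu^*$ by $y_\emptyset=1$,
\[
y_t=y_{t\rest\nu}(1+X_t)\quad\mbox{for }t\in T_{\nu+1},
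\]
and $y_t=\langle y_{t\rest\sigma}:\sigma<\delta\rangle$ for $t\in T_\delta$ with
$\delta$ a limit. Thus $\pi_\sigma(y_t)=y_{t\rest\sigma}$. We claim:
\begin{itemize}
\item[(11.1)] For limit $\delta$, the $y_t$ $(t\in T_\delta)$ are algebraically
independent over $\bigcup_{\nu<\delta}E_\nu$.
\end{itemize}
Consider a polynomial relation among $y_{t_1},\dots,y_{t_n}$. Choose
$\nu<\delta$ so large that the $t_i\rest(\nu+1)$ are distinct and, after
clearing denominators, the coefficients lie in $W_\nu$. Applying $\pi_{\nu+1}$
gives the same relation among the elements
$y_{t_i\rest\nu}(1+X_{t_i\rest(\nu+1)})$. These are algebraically independent
over $E_\nu$, so the relation is trivial.

\smallskip
{\it Step 2: the ring $R$.} The {\it history} of $t\in T_\nu$ is the function
$\gamma\mapsto F_\gamma(t\rest\gamma)$ on $S\cap(\nu+1)$. By
$\Unif(S,\bar\lambda)$, every member of $\prod_{\gamma\in S\cap(\nu+1)}T_\gamma$
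is a history. We define an increasing chain of subfields
$k_\nu\subseteq E_\nu$ such that the valuation domains $V_\nu=k_\nu\cap W_\nu$
satisfy $\pi_\sigma(V_\nu)=V_\sigma$, and such that:
\begin{itemize}
\item[(11.2)] If $t,t'\in T_\nu$ have the same history, then
$y_t/y_{t'}\in V_\nu^*$.
\end{itemize}
Let $k_0=K$ and $k_{\nu+1}=k_\nu(X_s:s\in T_{\nu+1})$. This preserves both
conditions.

Let $\delta$ be a limit ordinal. Put
$\hat V_\delta=\varprojlim_{\sigma<\delta}V_\sigma\subseteq W_\delta$, and let
$\hat k_\delta$ be its quotient field. Then
$\hat k_\delta\cap W_\delta=\hat V_\delta$, because $\hat V_\delta$ is a
valuation domain whose non-units remain non-units in $W_\delta$. By induction,
$y_t/y_{t'}\in\hat V_\delta^*$ whenever the histories of $t,t'\in T_\delta$ agree
below $\delta$. If $\delta\notin S$, put $k_\delta=\hat k_\delta$.

Suppose $\delta\in S$, and let $\kappa=|T_\delta|$. For each
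$h\in\prod_{\gamma\in S\cap\delta}T_\gamma$ and $d\in T_\delta$, choose one
$t\in T_\delta$ with history $h^\frown d$, and denote its $y_t$ by $y(h,d)$. Let
$M_0\subseteq\hat k_\delta$ be the field generated by
$\bigcup_{\sigma<\delta}k_\sigma$ and all quotients $y_t/y(h,d)$ in which $t$ has
history $h^\frown d$. By (11.1), the elements $y(h,d)$ are algebraically
independent over $M_0$. Fix $h_*$ and $d_*\ne d_{**}$, and put
$x=y(h_*,d_*)/y(h_*,d_{**})$. Then $x\in\hat V_\delta$, and $x$ is
transcendental over $M_0$.

List as $(h_i,w_i)$, $i<\kappa$, all pairs $(h,w)$ such that $w\in W_\delta^*$
and $w/y(h,d)\in\hat V_\delta$ for one, and hence for every, $d$. There are at
most $\kappa$ such pairs. We define a continuous chain of subfields $M_i$ of
$\hat k_\delta$ over which $x$ stays transcendental. The field $M_i(x,w_i)$ will
have transcendence degree $<\kappa$ over $M_0$. So among the $\kappa$ independent
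elements $y(h_i,d)$ there is one, $y(h_i,d_i)$, which is transcendental over
$M_i(x,w_i)$. Put
\[
M_{i+1}=M_i\bigl(w_i/y(h_i,d_i)\bigr).
\]
The new generator is transcendental over $M_i(x)$, so $x$ is transcendental over
$M_{i+1}$. Finally let $k_\delta=\bigcup_{i<\kappa}M_i$. Then (11.2) holds,
$V_\delta\ne\hat V_\delta$ because $x\notin k_\delta$, and:
\begin{itemize}
\item[(11.3)] If $w\in W_\delta^*$ and $w/y(h,d)\in\hat V_\delta$, then
$w/y(h,d')\in V_\delta^*$ for some $d'\in T_\delta$.
\end{itemize}

Let $R=\bigcup_{\nu<\omega_1}V_\nu$. This is a valuation domain with residue
field $K$ and cardinality $\sup_\nu\lambda_\nu$. Let $P_\nu$ be the kernel of
$\pi_\nu:R\to V_\nu$, and let $r_\nu=X_s$ for some $s\in T_{\nu+1}$. Then
$P_{\nu+1}\subseteq r_\nu R\subseteq P_\nu$ and $Q=\bigcup_\nu r_\nu^{-1}R$. For
limit $\delta$ we have $R/\bigcap_{\nu<\delta}r_\nu R=V_\delta$, with completion
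$\hat V_\delta$. Hence $\Gamma_R(Q/R)=\tilde S$. The module
$r_\nu R/r_{\nu+1}R\cong R/(r_{\nu+1}/r_\nu)R$ maps onto $V_{\nu+1}$, which gives
the assertion about the width.

\smallskip
{\it Step 3: uniserials of type $Q/A$.} We may assume $0\ne A\subseteq R$. There
is $\nu_0$ such that $A\not\subseteq P_{\nu_0}$, and then
$P_{\nu+1}\subseteq I_\nu\subseteq P_\nu$ for $\nu\ge\nu_0$. We use only the
generators $r_\nu^{-1}$ with $\nu\ge\nu_0$. Let a family $e^\tau_\sigma$ as in
(\dag) be given, and put
$\bar e^\tau_\sigma=\pi_\sigma(e^\tau_\sigma)\in V_\sigma^*$.

For $g\in\prod_{\delta\in S}T_\delta$, let
$\Theta_\nu(g)=y_tV_\nu^*\subseteq W_\nu^*$, where $t\in T_\nu$ has history
$g\rest(\nu+1)$. By (11.2) this coset depends only on $g\rest(\nu+1)$. Moreover
$\pi_\sigma$ maps $\Theta_\nu(g)$ onto $\Theta_\sigma(g)$. We define by induction
a function $g$ and elements $z_\nu\in\Theta_\nu(g)$ such that
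\[
\pi_\sigma(z_\tau)=\bar e^\tau_\sigma z_\sigma\qquad(\nu_0\le\sigma<\tau).
\]
Choose $g\rest(\nu_0+1)$ and $z_{\nu_0}\in\Theta_{\nu_0}(g)$ arbitrarily. Let
$z_{\nu+1}\in\Theta_{\nu+1}(g)$ be any preimage of $\bar e^{\nu+1}_\nu z_\nu$. At
a limit $\delta$, the elements $\bar e^\delta_\sigma z_\sigma$ are compatible by
(\dag), so they define $z_\delta\in W_\delta^*$. We have
$z_\delta/y_t\in\hat V_\delta^*$ for every $t\in T_\delta$ whose history agrees
with $g$ below $\delta$. If $\delta\notin S$, this says that
$z_\delta\in\Theta_\delta(g)$. If $\delta\in S$, then (11.3) lets us choose
$g(\delta)$ so that $z_\delta\in\Theta_\delta(g)$.

Now let $f$ realize $g$. Then $y_{f\rest\nu}\in\Theta_\nu(g)$ for every $\nu$, so
$a_\nu=z_\nu/y_{f\rest\nu}$ is a unit of $R$. Since the $y_{f\rest\nu}$ are
compatible, $a_\tau\equiv e^\tau_\sigma a_\sigma\pmod{P_\sigma}$. Put
$c_\sigma=a_{\sigma+1}/e^{\sigma+1}_\sigma$. For $\sigma<\tau$ we compute modulo
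$I_\sigma$, which contains $P_{\sigma+1}$:
\[
e^{\tau+1}_\tau c_\tau=a_{\tau+1}\equiv
e^{\tau+1}_{\sigma+1}e^{\sigma+1}_\sigma c_\sigma\equiv
e^{\tau+1}_\sigma c_\sigma\equiv e^{\tau+1}_\tau e^\tau_\sigma c_\sigma.
\]
Thus (\dag\dag) holds, and the module is standard.

\smallskip
{\it Step 4: the other types.} Suppose that all $\lambda_\nu$ equal $\cc$. The
value groups $\Delta_\nu$ of the $V_\nu$ form a chain of convex subgroups of the
value group of $R$, with $\Delta_{\nu+1}/\Delta_\nu\cong\Lambda_\nu$. The chain
is continuous, since a non-zero $x\in V_\delta$ is an associate of
$\pi_\sigma(x)$ for large $\sigma<\delta$.

By induction, no $\Delta_\nu$ contains a strictly decreasing
$\omega_1$-sequence. At a limit stage, uncountably many terms would lie in one
earlier group. At a successor stage, the images of the terms in
$\Lambda_\nu\subseteq\mathbb R$ are eventually constant, so a translate of a tail
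would lie in $\Delta_\nu$. It follows that every proper submodule of $Q$ is
countably generated. By Step 3, every uniserial $R$-module is standard. \eop

\head{Valuation domains with invariant $1$.}

We return to the example of cardinality $2^{\aleph_1}$ in [ES1; Theorem 16], and
ask whether a smaller one exists. Let $\cc^{+\omega_1}$ denote the $\omega_1$th
cardinal after $\cc$.

\stm{THEOREM 12.} {\it {\rm(i)} An infinite cardinal $\lambda$ is the attained
width of a type with invariant $1$, all of whose uniserials are standard, if and
only if $\lambda^{\aleph_1}=\lambda$.

{\rm(ii)} Suppose that $\Gamma_R(J/A)=1$ and $|R|<2^{\aleph_1}$. Then there is a
non-standard uniserial of type $J/A$, unless the width of $J/A$ is a singular
cardinal $>\cc$ of cofinality $\omega_1$. In particular there is one whenever
$|R|<\min(2^{\aleph_1},\cc^{+\omega_1})$.}

\pf. Part (i) follows from Theorem 5 and Lemma 3(iii). For (ii), suppose all
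uniserials of type $J/A$ are standard. By (i) the width is not attained. So it is
singular of cofinality $\omega_1$, and by Theorem 4 it exceeds $\cc$. \eop

Thus $2^{\aleph_1}$ is the least cardinality of such an example whenever
$2^{\aleph_1}<\cc^{+\omega_1}$. For unattained widths, Theorems 4 and 11 give a
necessary condition and a sufficient one, and we do not claim an equivalence.
They are enough to show that the exception in (ii) cannot be removed in ZFC.

\stm{THEOREM 13.} {\it It is consistent with ZFC + CH that
$2^{\aleph_1}=\aleph_{\omega_1+1}$ and that there is a valuation domain $R$ of
cardinality $\aleph_{\omega_1}$ with $\Gamma_R(Q/R)=1$ over which every uniserial
of type $Q/R$ is standard.}

\pf. Let $\lambda=\aleph_{\omega_1}$ and $\lambda_\nu=\aleph_{\nu+2}$. Starting
from V = L, we force $2^{\aleph_1}=\lambda^+$ and
$\Unif(\lim(\omega_1),\bar\lambda)$ without collapsing cardinals or adding
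countable sequences. Theorem 11 then applies. We iterate the natural poset for
uniformizing colourings of an almost free family; uniformization at singular
cardinals was studied earlier in [MSh].

Since $\Box_\lambda$ holds, Todorcevic's function
$\varrho:[\lambda^+]^2\to\lambda$ is available [T; \S7.3]. For
$\xi<\zeta<\beta$ it satisfies
\[
\varrho(\xi,\beta)\le\max\{\varrho(\xi,\zeta),\varrho(\zeta,\beta)\},\qquad
\varrho(\xi,\zeta)\le\max\{\varrho(\xi,\beta),\varrho(\zeta,\beta)\},
\]
and the set $D_\nu(\beta)=\{\xi<\beta:\varrho(\xi,\beta)\le\aleph_\nu\}$ has
cardinality at most $\aleph_\nu$. Let $x_\beta(\nu)<\lambda_\nu$ be the order
type of $D_\nu(\beta)$. If $\xi\in D_\nu(\beta)$, then
$D_\nu(\xi)=D_\nu(\beta)\cap\xi$. So the values $x_\xi(\nu)$, for
$\xi\in D_\nu(\beta)$, are distinct. This gives:
\begin{itemize}
\item[(13.1)] For every bounded $Z\subseteq\lambda^+$ there is $h:Z\to\omega_1$
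such that $x_\xi\rest\delta\ne x_\zeta\rest\delta$ whenever $\xi\ne\zeta$ are in
$Z$ and $\delta\ge h(\xi),h(\zeta)$.
\end{itemize}

Define a countable support iteration
$\langle\mathbb P_\alpha,\mathbb Q_\alpha:\alpha<\omega_2\rangle$ as follows. In
the extension by $\mathbb P_\alpha$, let
$\langle c^\alpha_\xi:\xi<\lambda^+\rangle$ list all functions
$\omega_1\to\omega_1$. Let $\mathbb Q_\alpha$ consist of the countable partial
functions $d$ from $\lambda^+$ to $\omega_1$ such that
\[
\xi,\zeta\in\dom(d),\quad\delta\ge d(\xi),d(\zeta),\quad
x_\xi\rest\delta=x_\zeta\rest\delta
\quad\Longrightarrow\quad c^\alpha_\xi(\delta)=c^\alpha_\zeta(\delta),
\]
ordered by extension. The union of a countable chain of conditions is a
condition. So the iteration is $\sigma$-closed, and the conditions all of whose
coordinates are ground model functions are dense. We work with these, regarded
as countable partial functions from $\omega_2\times\lambda^+$ to $\omega_1$. They
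too are closed under unions of countable chains.

We claim that $\mathbb P_\alpha$ has the $\aleph_2$-chain condition for
$\alpha\le\omega_2$. Let $p_i^0$ $(i<\omega_2)$ be conditions. Given the $p_i^n$,
let $Z_n$ be the set of all $\xi$ such that some $(\beta,\xi)$ lies in the domain
of some $p_i^n$. Choose $h_n$ for $Z_n$ by (13.1). Let $\gamma_i^n<\omega_1$
exceed the $\gamma_i^m$ $(m<n)$ and every $h_n(\xi)$ with
$(\beta,\xi)\in\dom(p_i^n)$. Extend $p_i^n$ to $p_i^{n+1}$ so that
$p_i^{n+1}\rest\beta$ decides $c^\beta_\xi\rest\gamma_i^n$ for each such
$(\beta,\xi)$. Put $q_i=\bigcup_np_i^n$ and $\gamma_i=\sup_n\gamma_i^n$.

For $(\beta,\xi)\in\dom(q_i)$ and $q_i(\beta,\xi)\le\delta<\gamma_i$, let
$s_i(\beta,x_\xi\rest\delta)$ be the value of $c^\beta_\xi(\delta)$ decided by
$q_i\rest\beta$. This defines a countable function $s_i$, because $q_i$ is a
condition. By CH and the $\Delta$-system lemma there are $i\ne j$ such that
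$\gamma_i=\gamma_j$ and both $q_i\cup q_j$ and $s_i\cup s_j$ are functions.

We check by induction on coordinates that $q_i\cup q_j$ is a condition. Let
$(\beta,\xi)\in\dom(q_i)$ and $(\beta,\zeta)\in\dom(q_j)$, with $\xi\ne\zeta$.
For some $n$ both $h_n(\xi)$ and $h_n(\zeta)$ are below $\gamma_i$. So
$x_\xi\rest\delta=x_\zeta\rest\delta$ implies $\delta<\gamma_i$, and then the
required equality of colours follows from the compatibility of $s_i$ and $s_j$.
This proves the claim.

Hence cardinals are preserved. Each $\mathbb P_\alpha$ has a dense subset of
cardinality at most $\lambda^+$, so it forces $2^{\aleph_1}\le\lambda^+$; this
justifies the lists used above. Any new $\xi$ can be added to a condition
$d\in\mathbb Q_\alpha$ with any sufficiently large value. So the generic function
$d^\alpha$ is defined on all of $\lambda^+$. Its parities on $\lambda^+$ disjoint
blocks of length $\omega_1$ give distinct subsets of $\omega_1$. Thus
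$2^{\aleph_1}=\lambda^+$ in the final model.

Now work in the final model, and let
$g\in\prod_{\delta\in\lim(\omega_1)}T_\delta$. The sets $T_\delta$ are unchanged.
By the chain condition there are a ground model function $B$, with
$B(\delta,i)\in T_\delta$ for $i<\omega_1$, and a function
$c:\omega_1\to\omega_1$ such that $g(\delta)=B(\delta,c(\delta))$. Again by the
chain condition, $c=c^\alpha_\xi$ for some $\alpha<\omega_2$ and $\xi$. Let
$f(\nu)$ code
\[
\bigl(\alpha,\ \ c\rest d^\alpha(\xi),\ \ x_\xi(\nu),\ \
\langle B(\delta,i)(\nu):\nu<\delta\in\lim(\omega_1),\ i<\omega_1\rangle\bigr).
\]
The last entry belongs to the ground model, where
$\lambda_\nu^{\aleph_1}=\lambda_\nu$. So there are only $\lambda_\nu$ possible
tuples, and the coding can be fixed independently of $g$.

From $f\rest\delta$ we recover $\alpha$, $x_\xi\rest\delta$ and all the
$B(\delta,i)$. We also recover $c(\delta)$. If $\delta<d^\alpha(\xi)$, it is
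recorded in $f(0)$. Otherwise it is the common value of $c^\alpha_\zeta(\delta)$
for those $\zeta$ with $d^\alpha(\zeta)\le\delta$ and
$x_\zeta\rest\delta=x_\xi\rest\delta$. Thus one function $F_\delta$, independent
of $g$, computes $g(\delta)$ from $f\rest\delta$, as required. \eop

\bigskip
\centerline{\bf REFERENCES}
\bigskip
\begingroup
\setlength{\parindent}{0pt}\setlength{\parskip}{\medskipamount}

[BS] S. Bazzoni and L. Salce, {\it On non-standard uniserial modules over
valuation domains and their quotients}, J. Algebra {\bf 128} (1990), 292--305.

[DSh] K. Devlin and S. Shelah, {\it A weak version of $\diamondsuit$ which
follows from $2^{\aleph_0}<2^{\aleph_1}$}, Israel J. Math. {\bf 29} (1978),
239--247.

[ES1] P. C. Eklof and S. Shelah, {\it On a conjecture regarding nonstandard
uniserial modules}, Trans. Amer. Math. Soc. {\bf 340} (1993), 337--351;
arXiv:math/9308211.

[ES2] P. C. Eklof and S. Shelah, {\it Explicitly non-standard uniserial modules},
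J. Pure Appl. Algebra {\bf 86} (1993), 35--50; arXiv:math/9301207.

[FrG] B. Franzen and R. G\"obel, {\it Nonstandard uniserial modules over
valuation domains}, Results Math. {\bf 12} (1987), 86--94.

[FS] L. Fuchs and L. Salce, {\bf Modules over Valuation Domains}, Marcel Dekker
(1985).

[MSh] A. H. Mekler and S. Shelah, {\it Uniformization principles}, J. Symbolic
Logic {\bf 54} (1989), 441--459.

[O1] B. L. Osofsky, {\it Constructing nonstandard uniserial modules over
valuation domains}, Contemp. Math. {\bf 124} (1992), 151--164.

[O2] B. L. Osofsky, {\it A construction of nonstandard uniserial modules over
valuation domains}, Bull. Amer. Math. Soc. {\bf 25} (1991), 89--97.

[Sh1] S. Shelah, {\it Nonstandard uniserial module over a uniserial domain
exists}, Lecture Notes in Math. {\bf 1182}, Springer-Verlag (1986), 135--150.

[Sh2] S. Shelah, {\bf Proper and Improper Forcing}, 2nd ed., Springer-Verlag
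(1998).

[T] S. Todorcevic, {\bf Walks on Ordinals and Their Characteristics},
Birkh\"auser (2007).

\endgroup
\end{document}
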